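\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Galois groups of points moving in linear systems on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a finiteness theorem for exceptional Galois groups among the irreducible members of a general linear system, of any dimension and large degree, on a curve of positive genus over a number field. We also show that on a general plane curve of odd degree $n\geq 11$, all but finitely many points of degree $n$ have Galois group $A_n$ or $S_n$.
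\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert's irreducibility theorem \cite{Ser} says that a Galois cover of $\PP^r$ over a number field $k$ keeps its Galois group when it is specialized at a rational point outside a thin set. It applies in particular to a linear system $\dd\cong\PP^r$ of divisors of degree $n$ on a curve $C$. By a \emph{point of $\dd$} we mean a $k$-rational member of $\dd$ which consists of a single closed point $P$ of degree $n$. The \emph{Galois group} of a closed point is the group of permutations that $\Gal(\overline{k}/k)$ induces on its geometric points. If the generic member of $\dd$ has Galois group $S_n$, then so do most points of $\dd$. A thin set can be infinite, however, and one would like to know which smaller groups occur infinitely often.

For $r=1$, the points whose group lies in a given $H\subset S_n$ come from rational points on a resolvent curve, and Faltings' theorem turns the problem into an estimate for a genus. This case has been studied extensively. Guralnick and Shareshian \cite{GS} give genus estimates for symmetric and alternating covers. Khawaja and Siksek \cite{KS} prove, for curves of genus $g>(n-1)^2$ with suitable Jacobian, that if $A_n$ or $S_n$ occurs infinitely often in degree $n$ then no other primitive group does. Their hypotheses force almost all primitive points into one pencil. Kadets and Neftin \cite{KN} treat fibres of a cover of curves above points of small degree, and Dolorfino \cite{Dol} studies solvable points of degree five.

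For $r\geq 2$ the resolvent is a variety of dimension $r$. When $H$ is transitive, its natural map to $\Pic\, C$ is constant, so Faltings' theorem on subvarieties of abelian varieties does not apply directly. Rawson \cite{Raw} studies such quotient varieties from the point of view of the Bombieri--Lang conjecture. The closest unconditional result that we know of is due to Viray and Vogt \cite{VV}: a curve with no rational point and with Jacobian of rank $0$ has finitely many cyclic points of each sufficiently large prime degree. Our first theorem treats all transitive groups at once, in any dimension, with no condition on the rank or on the rational points.

\begin{thmx}[see Theorem \ref{general}]\label{A}
Let $C$ be a curve of genus $g\geq 1$ over a number field $k$, and let $r\geq 1$. Let $L$ be a line bundle on $C$ of degree $n\geq n_0(g,r)$, and let $\dd\subset |L|$ be a general linear system of dimension $r$ defined over $k$. Then for all but finitely many points $P$ of $\dd$ there are fields $k\subset F_1\subset F_2\subset k(P)$ such that
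\[ [F_1:k]<1+\frac{2r}{g},\qquad [k(P):F_2]\leq r, \]
and the Galois closure of $F_2/F_1$ has group $A_m$ or $S_m$, where $m=[F_2:F_1]\geq 5$.
\end{thmx}

Here ``general'' refers to a dense Zariski open subset of the Grassmannian, which does not change when $k$ is enlarged. It follows that only finitely many points of $\dd$ have a solvable Galois group, or a primitive Galois group other than $A_n$ and $S_n$. If every prime factor of $n$ exceeds $2r$, then all but finitely many points of $\dd$ have Galois group $A_n$ or $S_n$.

For plane curves we can treat all points of a given degree. Debarre and Klassen \cite{DK} showed that on a smooth plane curve of degree $n\geq 7$, almost all points of degree less than $n$ lie in the finitely many pencils of lines through rational points. In degree $n$ the points move in a net. Let $W(B_b)=S_2\wr S_b\subset S_{2b}$ be the group of signed permutations, and let $W(D_b)$ be its subgroup of elements with an even number of sign changes.

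\begin{thmx}[see Theorem \ref{plane}]\label{B}
Let $C$ be a smooth plane curve of degree $n\geq 10$ over a number field $k$. Assume that every line over $\overline{k}$ meets $C$ in at least $n-2$ distinct points, as is the case for a general $C$. Then all but finitely many points of degree $n$ on $C$ have Galois group $A_n$ or $S_n$, or, when $n$ is even, $W(B_{n/2})$ or $W(D_{n/2})$.
\end{thmx}

These results stop short of showing that $S_n$ is the only group that occurs infinitely often. We do not decide the case of $A_n$, and in general we cannot remove the two bounded layers in Theorem \ref{A} or the two Weyl groups in Theorem \ref{B}. See Remark \ref{limits}.

The proofs have three steps:
\begin{itemize}
\item Ramification: outside a fixed finite set of places, inertia acts on a point of $\dd$ by permutations that move boundedly many letters. The orbits of the subgroup generated by all such permutations in the Galois group are therefore defined over one fixed number field.
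\item Group theory: a transitive group of large degree generated by such permutations is alternating or symmetric on a system of blocks of bounded size.
\item Splitting: over a fixed number field, only finitely many members of $\dd$ break into many pieces of equal degree.
\end{itemize}

The first step, in section \ref{Ramification}, is a form of the Chevalley--Weil argument \cite{Ser}. Viray and Vogt \cite{VV} use the same mechanism for totally ramified primes, and combine it with Faltings' theorem to obtain their result on cyclic points. Here we allow ramification at infinitely many primes, and pass to the quotient of the Galois group in which it disappears. The second step, in section \ref{Groups}, rests on a theorem of Jordan and does not use the classification of finite simple groups. The third step, in section \ref{Splitting}, combines a dimension count with Faltings' theorem on subvarieties of abelian varieties. Section \ref{Main} proves Theorem \ref{A}, and section \ref{Plane} treats plane curves.

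Throughout, curves are smooth, projective and geometrically integral.

\section{Ramification in a linear system}\label{Ramification}

The \emph{defect} of an effective divisor $D=\sum m_ip_i$ on a curve over an algebraically closed field, with the $p_i$ distinct and $m_i\geq 1$, is $\sum(m_i-1)$. If $0\leq E\leq D$, the defect of $E$ is at most that of $D$. For a linear system $\dd$ over $k$, let $t(\dd)$ be the largest defect of a member of $\dd$ over $\overline{k}$.

The \emph{index} $\ind(\sigma)$ of $\sigma\in S_d$ is $d$ minus the number of cycles of $\sigma$, fixed points included. Note that $\sigma$ moves at most $2\,\ind(\sigma)$ letters. For $G\subset S_d$ we put
\[ G[t]=\langle \sigma\in G : \ind(\sigma)\leq t\rangle. \]
This is a normal subgroup of $G$. If $G$ is transitive, the orbits of $G[t]$ thus form a system of blocks for $G$, and all have the same size.

\begin{prop}\label{inertia}
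Let $L$ be a line bundle of degree $n$ on a curve $C$ over a number field $k$, and let $\dd\subset|L|$ be a linear system over $k$ with $t(\dd)\leq t$. There is a finite set $S$ of places of $k$ with the following property. Let $P$ be a closed point contained in a $k$-rational member of $\dd$, with Galois group $G$. Then every inertia subgroup of $G$ above a finite place $v\notin S$ consists of permutations of index at most $t$.
\end{prop}

\begin{proof}
Let $f_0,\dots,f_r\in H^0(C,L)$ be a basis of the space defining $\dd$. For $S$ large enough, $C$ extends to a smooth projective curve $\mathcal{C}$ over $R=\mathcal{O}_{k,S}$ with geometrically integral fibres, $L$ extends to a line bundle on $\mathcal{C}$, and the $f_i$ extend to sections which are linearly independent on every fibre. Then $c\mapsto D_c=\mathrm{div}(\sum c_if_i)$ is a morphism from $\PP^r_R$ to the scheme of relative effective divisors of degree $n$ on $\mathcal{C}$.

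Let $m_1,\dots,m_h$ be positive integers with sum $n$, where $h<n-t$. The condition $D_c=\sum m_ip_i$ defines a closed subscheme of $\PP^r_R\times_R\mathcal{C}^h$. Its generic fibre is empty because $t(\dd)\leq t$, and it is proper over $R$, so it lies above finitely many places. There are finitely many tuples $(m_i)$, and we add all the resulting places to $S$. Now every $D_c$ on every geometric fibre of $\mathcal{C}$ has defect at most $t$.

Suppose that $P\leq D_c$ with $c\in\PP^r(k)$, and let $v\notin S$. Scale $c$ so that its coordinates are $v$-integral and not all zero modulo $v$. Let $M$ be the splitting field of $P$ and let $w$ be a place of $M$ above $v$. The geometric points $P_1,\dots,P_d$ of $P$ extend to distinct sections of $\mathcal{C}$ over the valuation ring of $w$, and $\sum c_if_i$ vanishes on each of them. On the special fibre we get
\[ \overline{P}_1+\dots+\overline{P}_d\leq D_{\overline{c}}. \]
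Hence at least $d-t$ of the reductions $\overline{P}_i$ are distinct. An element $\sigma$ of the inertia group at $w$ acts trivially on the residue field, so $\sigma P_i$ and $P_i$ have the same reduction. The reduction is therefore constant on each cycle of $\sigma$, and $\sigma$ has at least $d-t$ cycles.
\end{proof}

\begin{cor}\label{field}
In the situation of Proposition \ref{inertia}, there is a finite extension $k'/k$ such that for every such $P$, each orbit of $G[t]$ on the geometric points of $P$ is stable under $\Gal(\overline{k}/k')$.
\end{cor}

\begin{proof}
Inside the splitting field of $P$, the fixed field of $G[t]$ has degree at most $n!$ over $k$, and by the proposition it is unramified at the finite places outside $S$. By Hermite's theorem there are finitely many such extensions of $k$. Let $k'$ be their compositum. Then $\Gal(\overline{k}/k')$ acts on the geometric points of $P$ through a subgroup of $G[t]$.
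\end{proof}

\section{Permutations of small index}\label{Groups}

We use the following classical result.

\begin{thm}[Jordan; see {\cite[\S 3.3]{DM}}]\label{Jordan}
For every $\mu$ there is an integer $\beta(\mu)\geq 5$ such that a primitive group of degree $m\geq\beta(\mu)$ which contains a non-trivial element moving at most $\mu$ letters contains $A_m$. One may take $\beta(4)=9$.
\end{thm}

\begin{lem}\label{blocks}
Let $d\geq 2$, and let $G\subset S_d$ be such that $G[t]$ is transitive. Choose a system of $m\geq 2$ blocks for $G$, of size $a=d/m\geq 1$, on which $G$ acts primitively. Then:
\begin{enumerate}
\item $a\leq t$.
\item If $m\geq\beta(2t)$, then $G$ acts on the blocks through $A_m$ or $S_m$.
\item If $G$ is solvable, then $t\geq d/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G[t]$ is transitive, some $\sigma\in G$ of index at most $t$ acts non-trivially on the blocks. Say it moves $e\geq 2$ of them. Then it moves at least $ea$ letters, so
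\[ ea\leq 2t. \]
This gives (1). It also gives $e\leq 2t$, so (2) follows from Theorem \ref{Jordan}.

A solvable primitive group is a group of affine transformations of a vector space over a prime field. The fixed set of a non-trivial element is empty or a proper affine subspace. So if $G$ is solvable then $e\geq m/2$, and $2t\geq ea\geq d/2$.
\end{proof}

For $t=2$ the groups can be listed.

\begin{lem}\label{two}
Let $d\geq 9$, and let $G\subset S_d$ be such that $G[2]$ is transitive. Then $G$ is $A_d$ or $S_d$, or $d=2b$ and $G$ is conjugate to $W(B_b)$ or $W(D_b)$.
\end{lem}

\begin{proof}
If $G$ is primitive, Theorem \ref{Jordan} applies with $\mu=4$. Otherwise Lemma \ref{blocks}(1) gives a system of blocks of size $2$. We may then identify the letters with $\pm e_1,\dots,\pm e_b$, so that $G\subset W(B_b)$. The non-trivial elements of index at most $2$ in $W(B_b)$ are the reflections $e_i\leftrightarrow\pm e_j$ for $i\neq j$, and the changes of one or two signs.

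Since $G[2]$ is transitive, the reflections $e_i\leftrightarrow \pm e_j$ that lie in $G$ define a connected graph on $\{1,\dots,b\}$. Choose a spanning tree. After replacing some $e_i$ by $-e_i$, the reflections on its edges become ordinary transpositions, and they generate the standard subgroup $S_b$.

This subgroup is not transitive on the $2b$ letters, so $G$ contains an element of index at most $2$ outside $S_b$. Multiplying it by a transposition in $S_b$ if necessary, we find in $G$ a change of one or two signs. Its conjugates under $S_b$ generate a group containing all even sign changes. Thus $G$ contains $W(D_b)$, which has index $2$ in $W(B_b)$.
\end{proof}

\section{Splitting of divisors in a general linear system}\label{Splitting}

In this section $C$ is a curve of genus $g\geq 1$ over a number field $k_0\subset\mathbb{C}$, with Jacobian $J$. We fix $r\geq 1$ and a line bundle $L$ on $C$ of degree
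\[ n\geq 2g(g+2r). \]
Then $|L|\cong\PP^N$ with $N=n-g$. Let $\Gr$ be the Grassmannian of $r$-planes in $|L|$.

\begin{lem}\label{defect}
All $\dd$ in a dense open subset of $\Gr$ satisfy $t(\dd)\leq r$.
\end{lem}

\begin{proof}
A divisor of defect at least $r+1$ contains a divisor $E=\sum_{i=1}^h(m_i+1)p_i$ with $m_i\geq 1$ and $\sum m_i=r+1$. We have $\deg E=r+1+h\leq 2r+2$, so $n-\deg E\geq 2g-1$. By Riemann--Roch, the members of $|L|$ that contain $E$ form a linear subspace of codimension $r+1+h$. The points $p_i$ depend on $h$ parameters, and there are finitely many tuples $(m_i)$. So the members of $|L|$ of defect at least $r+1$ lie in a closed subset of codimension at least $r+1$, which a general $r$-plane avoids.
\end{proof}

Now let $b$ be a divisor of $n$ with $(b-1)g\geq 2r$, and put $j=n/b$. Consider the projective scheme
\[ Y=\{(E_1,\dots,E_b)\in(\Sym^jC)^b : E_1+\dots+E_b\in|L|\}. \]
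Addition of divisors gives a finite surjective morphism $s:Y\to|L|$, so $\dim Y=N$. Taking divisor classes gives a morphism
\[ u:Y\to\mathcal{P}=(\Pic^jC)^b, \]
and $\mathcal{P}$ is a torsor under $J^b$. A \emph{coset} in $\mathcal{P}_{\mathbb{C}}$ is an orbit of an abelian subvariety of $J^b_{\mathbb{C}}$. For $\dd\in\Gr$ we write $Z_{\dd}=s^{-1}(\dd)$.

\begin{lem}\label{fibres}
Every fibre of $u$ has dimension at most $N-2r$.
\end{lem}

\begin{proof}
The fibre through $(E_1,\dots,E_b)$ is $|E_1|\times\dots\times|E_b|$. If $j\geq 2g-1$, its dimension is
\[ b(j-g)=N-(b-1)g\leq N-2r. \]
If $j\leq 2g-2$, then $b\geq n/(2g)\geq g+2r$. Since $g\geq 1$ we have $\dim|E_i|\leq j-1$, so the dimension is at most $n-b=N-(b-g)\leq N-2r$.
\end{proof}

\begin{prop}\label{nocosets}
There is a dense open subset $U_b\subset\Gr$, defined over $k_0$, such that for every $\dd\in U_b(\mathbb{C})$ the morphism $u|_{Z_{\dd}}$ is finite and $u(Z_{\dd})$ contains no coset of positive dimension.
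\end{prop}

\begin{proof}
Call $\dd\in\Gr(\mathbb{C})$ \emph{bad} if one of the two conclusions fails.

We first show that the bad systems form a closed subset defined over $k_0$. Consider the proper morphism
\[ \{(\dd,y)\in\Gr\times Y : s(y)\in\dd\}\to\Gr\times\mathcal{P},\qquad (\dd,y)\mapsto(\dd,u(y)), \]
and let $W$ be its image. The locus over which this morphism has a fibre of positive dimension is closed, and so is its projection to $\Gr$. This deals with the first conclusion.

For the second we use a standard device from the study of cosets in subvarieties of abelian varieties. The closed sets
\[ T_m=\{(\dd,x,z)\in\Gr\times\mathcal{P}\times J^b : (\dd,x+iz)\in W \text{ for } 0\leq i\leq m\} \]
decrease with $m$, so they are equal to a fixed closed set $T$ for large $m$. Let $T_{\dd,x}\subset J^b$ be the fibre of $T$ above $(\dd,x)$. If $x+A\subset u(Z_{\dd})$ for an abelian subvariety $A$, then $A\subset T_{\dd,x}$. Conversely, if $\dim T_{\dd,x}>0$, then $T_{\dd,x}(\mathbb{C})$ is uncountable and contains a point $z$ of infinite order. The Zariski closure of $\{iz: i\geq 0\}$ is an algebraic subgroup of positive dimension, and its translate by $x$ lies in $u(Z_{\dd})$. Thus the second conclusion fails exactly when $\dim T_{\dd,x}>0$ for some $x$. By properness this is again a closed condition on $\dd$.

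It remains to show that some $\dd$ is not bad. Let $A\subset J^b_{\mathbb{C}}$ be an abelian subvariety, of dimension $a\geq 0$. Say that $\dd$ is \emph{$A$-bad} if $Z_{\dd}$ contains an irreducible closed subset $B$ with $\dim B\geq\max(a,1)$ such that $u(B)$ lies in one orbit of $A$. Every bad $\dd$ is $A$-bad for some $A$. Indeed, if $u|_{Z_{\dd}}$ has a fibre of positive dimension we take $A=0$. If $u(Z_{\dd})$ contains an orbit of some $A\neq 0$, we take for $B$ a component of the preimage of this orbit that dominates it.

Fix $A$, and put
\[ Q=\{(y,y')\in Y\times Y : u(y')-u(y)\in A,\ s(y)\neq s(y')\}. \]
By Lemma \ref{fibres}, for each $y$ the possible $y'$ form a set of dimension at most $a+N-2r$. So $\dim Q\leq 2N-2r+a$. The $r$-planes through two distinct points of $\PP^N$ form a subvariety of codimension $2(N-r)$ in $\Gr$. Hence the incidence variety
\[ I=\{(y,y',\dd)\in Q\times\Gr : s(y),s(y')\in\dd\} \]
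satisfies
\[ \dim I\leq (2N-2r+a)+\dim\Gr-2(N-r)=\dim\Gr+a. \]

Suppose that $\dd$ is $A$-bad, with $B$ as above. Since $s$ is finite, the locus $s(y)=s(y')$ in $B\times B$ has dimension $\dim B<2\dim B$. Its complement lies in the fibre of $I$ above $\dd$. This fibre therefore has dimension at least $2\max(a,1)>a$. Comparing with the bound for $\dim I$, we see that the $A$-bad systems lie in a proper closed subset of $\Gr_{\mathbb{C}}$.

There are countably many $A$, and $\Gr(\mathbb{C})$ is not a countable union of proper closed subsets. So the closed set of bad systems is proper, and we let $U_b$ be its complement.
\end{proof}

The arithmetic input is the following.

\begin{thm}[Faltings \cite{Fal}]\label{Faltings}
Let $X$ be a closed subvariety of an abelian variety over a number field. If $X$ contains, geometrically, no translate of an abelian subvariety of positive dimension, then $X$ has finitely many points over every number field.
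\end{thm}

The same statement holds in a torsor under an abelian variety, since the torsor becomes trivial over a finite extension.

\begin{cor}\label{split}
Let $k'/k_0$ be a finite extension and let $\dd\in U_b(k')$. Only finitely many members of $\dd$ are sums of $b$ effective $k'$-rational divisors of degree $n/b$.
\end{cor}

\begin{proof}
Such a member is the image under $s$ of a point of $Z_{\dd}(k')$. By Proposition \ref{nocosets} and Theorem \ref{Faltings}, $u(Z_{\dd})$ has finitely many $k'$-points. As $u|_{Z_{\dd}}$ is finite, so is $Z_{\dd}(k')$.
\end{proof}

\section{Galois groups in a general linear system}\label{Main}

Put
\[ n_0(g,r)=\max\{\,2g(g+2r),\ 2r^2\beta(2r)\,\}. \]

\begin{thm}\label{general}
Let $C$ be a curve of genus $g\geq 1$ over a number field $k_0$, let $r\geq 1$, and let $L$ be a line bundle on $C$ of degree $n\geq n_0(g,r)$. There is a dense open subset $U$ of the Grassmannian of $r$-planes in $|L|$ with the following property.

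Let $k/k_0$ be a finite extension and let $\dd\in U(k)$. For all but finitely many points $P$ of $\dd$ there are fields $k\subset F_1\subset F_2\subset k(P)$ such that $[F_1:k]<1+2r/g$, $[k(P):F_2]\leq r$, and the Galois closure of $F_2/F_1$ has group $A_m$ or $S_m$, where $m=[F_2:F_1]\geq 5$.
\end{thm}

\begin{proof}
Let $U$ be the intersection of the open set of Lemma \ref{defect} with the sets $U_b$, where $b$ runs over the divisors of $n$ with $(b-1)g\geq 2r$. Let $\dd\in U(k)$. Then $t(\dd)\leq r$, and we let $k'$ be the field given by Corollary \ref{field} for $t=r$.

Let $P$ be a point of $\dd$ with Galois group $G$, and let $b$ be the number of orbits of $G[r]$. These orbits express $P$ as a sum of $b$ effective $k'$-rational divisors of degree $n/b$. By Corollary \ref{split}, only finitely many $P$ have $(b-1)g\geq 2r$. We discard them, so that $b<1+2r/g$. In particular $b\leq 2r$.

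Fix a geometric point $P_1$ of $P$ and identify $k(P)$ with $k(P_1)$. Let $O$ be the orbit of $P_1$ under $G[r]$, let $G_O\subset G$ be the stabilizer of the block $O$, and let $F_1\subset k(P_1)$ be the fixed field of $G_O$. Then $[F_1:k]=b$.

Let $H$ be the group of permutations of $O$ induced by $G_O$. The index of a permutation does not increase on restriction to a stable subset. So $H[r]$ contains the image of $G[r]$, and is transitive on $O$. Choose a system of $m\geq 2$ blocks of size $a$ in $O$ on which $H$ acts primitively. By Lemma \ref{blocks}(1) we have $a\leq r$, and hence
\[ m=\frac{n}{ab}\geq\frac{n}{2r^2}\geq\beta(2r)\geq 5. \]
By Lemma \ref{blocks}(2), $H$ acts on the blocks through $A_m$ or $S_m$. We take for $F_2$ the fixed field of the stabilizer in $G_O$ of the block containing $P_1$. Then $[F_2:F_1]=m$ and $[k(P_1):F_2]=a$, as required.
\end{proof}

\begin{cor}\label{consequences}
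Let $\dd\in U(k)$ be as in Theorem \ref{general}.
\begin{enumerate}
\item Only finitely many points of $\dd$ have a solvable Galois group.
\item Only finitely many points of $\dd$ have a primitive Galois group other than $A_n$ and $S_n$.
\item If every prime factor of $n$ exceeds $2r$, then all but finitely many points of $\dd$ have Galois group $A_n$ or $S_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $P$ satisfies the conclusion of the theorem. Its Galois group has $A_m$ as a subquotient with $m\geq 5$, which gives (1). If the group is primitive, then $k(P)/k$ has no intermediate fields, so $F_1=k$ and $F_2=k(P)$. The same equalities hold in case (3), because $[F_1:k]$ and $[k(P):F_2]$ divide $n$ and are at most $2r$.
\end{proof}

\begin{example}
Let $C$ be the elliptic curve $y^2=f(x)$ with origin $O$, and let $n\geq n_0(1,r)$ be prime. The sections of $\mathcal{O}(nO)$ are the functions $A(x)+yB(x)$ with $\deg A\leq (n-1)/2$ and $\deg B\leq (n-3)/2$. Choose $r+1$ general such pairs $(A_i,B_i)$ over $k$. For $c\in\PP^r(k)$, consider the polynomial
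\[ \Big(\sum c_iA_i(x)\Big)^2-f(x)\Big(\sum c_iB_i(x)\Big)^2. \]
Its roots are the $x$-coordinates of the affine zeros of the corresponding section. By Corollary \ref{consequences}(3), there are only finitely many $c$ for which it is irreducible of degree $n$ with Galois group different from $A_n$ and $S_n$.
\end{example}

\begin{remark}\label{limits}
The argument gives no information about a group $G$ for which $G[r]$ is transitive. For $r\geq 2$ this includes $A_n$, which is generated by $3$-cycles, and the groups $S_a\wr S_{n/a}$ with $a\leq r$. The finite exceptional set is not effectively determined, because Theorem \ref{Faltings} is ineffective.
\end{remark}

\section{Points on plane curves}\label{Plane}

Let $C\subset\PP^2$ be a smooth curve of degree $n\geq 10$ over a number field $k$. Write $t(C)$ for the largest defect of a line section of $C$ over $\overline{k}$, so that the hypothesis of Theorem \ref{B} reads $t(C)\leq 2$.

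\begin{lem}
A general plane curve of degree $n$ has $t(C)\leq 2$.
\end{lem}

\begin{proof}
If $t(C)\geq 3$, then $C$ contains a divisor $\sum_{i=1}^h(m_i+1)p_i$ of some line, with $m_i\geq 1$ and $\sum m_i=3$. This subscheme has length $3+h\leq 6$, so it imposes $3+h$ independent conditions on curves of degree $n$. The line and the points depend on only $2+h$ parameters.
\end{proof}

The net of lines is a special linear system, so section \ref{Splitting} does not apply to it. We use instead the following two results. Here $W_d(C)\subset\Pic^dC$ denotes the locus of effective classes.

\begin{thm}[Smith--Vogt \cite{SV}]\label{SmithVogt}
Let $X$ be a smooth complex projective surface with $h^1(X,\mathcal{O}_X)=0$, and let $C\subset X$ be a smooth ample curve. If $d<C^2/9$, then $W_d(C)$ contains no translate of an abelian subvariety of positive dimension.
\end{thm}

\begin{prop}[see {\cite[Proposition 1]{EGH}}]\label{collinear}
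If a set of at most $2m+1$ distinct points of $\PP^2$ fails to impose independent conditions on curves of degree $m$, then $m+2$ of the points are collinear.
\end{prop}

Put $d_0=\min\{n^2/9,\ 2n-4\}$. Since $n\geq 10$, we have $n<d_0$. The next lemma follows the method of \cite{DK} and \cite{SV}.

\begin{lem}\label{lines}
Over any finite extension of $k$, all but finitely many points of $C$ of degree less than $d_0$ have degree $n-1$ or $n$ and lie on a rational line.
\end{lem}

\begin{proof}
We may assume that the extension is $k$ itself. Fix $d<d_0$. By Theorems \ref{SmithVogt} and \ref{Faltings}, $W_d(C)$ has finitely many $k$-points. A class with $h^0=1$ contains only one effective divisor, so all but finitely many points $P$ of degree $d$ satisfy $h^0(P)\geq 2$.

By Riemann--Roch, the $d$ geometric points of such a $P$ fail to impose independent conditions on the canonical system, which is cut out by the curves of degree $n-3$. As $d\leq 2(n-3)+1$, Proposition \ref{collinear} gives a line $\ell$ containing $n-1$ of them. Two such lines would together contain at least $2n-3>d$ of the points, so $\ell$ is unique, and is therefore defined over $k$. The Galois action on the $d$ points is transitive, so they all lie on $\ell$. Hence $n-1\leq d\leq n$.
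\end{proof}

\begin{thm}\label{plane}
Let $C$ be a smooth plane curve of degree $n\geq 10$ over a number field $k$.
\begin{enumerate}
\item If $t(C)\leq 2$, then all but finitely many points of degree $n$ on $C$ have Galois group $A_n$ or $S_n$, or, when $n$ is even, $W(B_{n/2})$ or $W(D_{n/2})$.
\item If $t(C)<(n-1)/4$, then $C$ has only finitely many points of degree less than $d_0$ with solvable Galois group.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t\geq t(C)$, and let $k'$ be the field given by Corollary \ref{field} for the net of lines. By Lemma \ref{lines} it is enough to consider points $P$ of degree $d\in\{n-1,n\}$ that lie on a $k$-rational line. Let $G$ be the Galois group of such a point.

If $G[t]$ is not transitive, its orbits have size at most $n/2$, so every geometric point of $P$ has degree at most $n/2$ over $k'$. By Lemma \ref{lines} over $k'$, there are only finitely many such geometric points. Hence $G[t]$ is transitive for all but finitely many $P$.

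Taking $t=2$, part (1) follows from Lemma \ref{two}. For part (2) we take $t=t(C)$. If $G$ were solvable with $G[t]$ transitive, Lemma \ref{blocks}(3) would give $t(C)\geq d/4\geq(n-1)/4$, contrary to the hypothesis.
\end{proof}

In odd degree we obtain a finiteness statement for all line sections, irreducible or not.

\begin{cor}
Suppose that $n\geq 11$ is odd and $t(C)\leq 2$. With finitely many exceptions, a $k$-rational line either passes through one of the finitely many points of $C(k)$, or meets $C$ in a single closed point of degree $n$ with Galois group $A_n$ or $S_n$.
\end{cor}

\begin{proof}
A line section which is not a single closed point of degree $n$ contains a closed point of degree at most $n/2$. There are finitely many of these by Lemma \ref{lines}, and one of degree at least $2$ lies on at most one line. The remaining line sections are covered by Theorem \ref{plane}(1).
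\end{proof}

\begin{remark}
Some bound on $t(C)$ is necessary. On the Fermat curve $x^n+y^n=1$, the lines $y=c$ give infinitely many points of degree $n$ with residue fields $k(\sqrt[n]{1-c^n})$, and these have solvable Galois groups. For this curve $t(C)=n-1$.
\end{remark}

\end{document}
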